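\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newenvironment{zlist}{\begin{enumerate}[label={\rm(\arabic*)},leftmargin=2.5em]}{\end{enumerate}}
\newenvironment{rlist}{\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]}{\end{enumerate}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{thm}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\V}{{\mathbb{V}}}
\newcommand{\II}{{\mathbb{I}}}
\newcommand{\AV}{{{}_A\V}}
\newcommand{\EV}{{{}_E\V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\R}{{\rm Rat}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
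\newcommand{\di}{\diamond}
\newcommand{\id}{I}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On Rational Modules over a Monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The comodules over a locally projective coring $C$ are the rational
$C^*$-modules, and every $C^*$-module has a largest rational submodule.
Mesablishvili and Wisbauer extended this to a rational pairing between a monad
$\bT$ and a comonad $\bG$ on a category with equalisers and pullbacks, where $T$
has a right adjoint and $G$ preserves equalisers.

We give a short and elementary proof of their theorem. The rational part of a
module is obtained as one equaliser in the base category, and its coaction comes
from one use of the associative law. Neither adjoint lifting nor comonadicity
is needed, pullbacks need not be assumed, and the right adjoint enters only
through a weak consequence. Their theorem on entwined modules in monoidal
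categories is derived as an application.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Evaluation of linear forms turns every comodule over a coalgebra $C$ into a
module over the dual algebra $C^*$. Over a field, the modules arising in this
way are the rational ones (see \cite[Chapter II]{Sw}). In \cite{MW},
Mesablishvili and Wisbauer carried this theory over to monads and comonads on
general categories. Our aim is a direct proof of their main theorem. Since it is
modelled on the argument for modules, we look at that case first.

\begin{thm}\label{elements}{\bf Rational elements.}
Let $C$ be a coring over a ring $A$, locally projective as a right $A$-module,
with right dual ring $C^*$. An element $y$ of a left $C^*$-module $M$ is
\emph{rational} if there is a tensor $\sum c_j\ot y_j\in C\ot_A M$ with
$$fy=\sum f(c_j)y_j\quad\text{for all } f\in C^*.$$
In \cite[Section 2]{EGL} the pairs $(c_j,y_j)$ are called \emph{rational
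parameters} of $y$. Three facts make the rational elements into a comodule:
\begin{zlist}
\item a tensor is determined by its evaluations at all $f\in C^*$;
\item if $y$ is rational then so is each $fy$, with parameters supplied by the
coproduct;
\item a tensor lies in $C\ot_A N$, for a submodule $N$, once all its evaluations
lie in $N$.
\end{zlist}
For this theory we refer to \cite{AGL}, \cite{EGL}, \cite{Abu} and \cite{BW}.
\end{thm}

\begin{thm}\label{known}{\bf Rational modules over a monad.}
In \cite{MW}, the functors $C^*\ot_A-$ and $C\ot_A-$ are replaced by a monad
$\bT$ and a comonad $\bG$ on a category $\A$, and (1) becomes the definition of
a \emph{rational pairing}. Suppose that $T$ has a right adjoint $T^\di$, that
$\A$ has pullbacks and equalisers, and that $G$ preserves equalisers. Then
\cite[Theorem 4.8]{MW} states that the $\bG$-comodules are equivalent to a
coreflective subcategory of the $\bT$-modules, the coreflection being a
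\emph{rational functor} defined by a pullback.

The proof in \cite{MW} identifies $\bT$-modules with comodules over the comonad
$\bT^\di$ and translates the pairing into a comonad morphism $\bG\to\bT^\di$.
The induced functor is given a right adjoint by Dubuc's construction \cite{D},
which is then compared with the pullback. The conclusion is drawn from Beck's
comonadicity theorem and the theory of idempotent comonads. The result is quoted
and applied in \cite[Section 8]{ABKR}; we know of no other proof in this
generality. For the related correspondence between subcomonads and covarieties
see \cite{CG}.
\end{thm}

We show that all these steps can be left out, because facts (2) and (3) also make
sense for morphisms $x\to a$ in place of elements, and each then has a one-line
proof. The notions and the statements are those of \cite{MW}, and the plan of the
argument is the classical one from \ref{elements}. Our contribution is to carry
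out this plan without elements.

Section 2 fixes the notation. In Section 3 the axioms of a pairing are written as
three rules of calculation, from which the comparison of actions with coactions
and the analogue of (3) are read off.

In Section 4 the rational part of a module is constructed as an equaliser (see
\ref{equaliser}) and provided with a coaction (see \ref{coaction}). This proves
the main theorem (see \ref{main}) under slightly weaker hypotheses than in
\cite{MW}.

Section 5 is not needed for the main theorem. There we deduce the result
\cite[Theorem 6.9]{MW} on entwined modules (see \ref{th-entw}). No result of
\cite{MW} is used in any of the proofs.

\section{Preliminaries}

Composition in a category $\A$ is written $g\cdot f$, and $\id$ denotes an
identity. For basic category theory we refer to \cite{M}.

\begin{thm}{\bf Actions and coactions.}
Let $\bT=(T,m,e)$ be a monad and $\bG=(G,\delta,\ve)$ a comonad on $\A$. An
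\emph{action} $h:Ta\to a$ and a \emph{coaction} $\theta:a\to Ga$ are morphisms
satisfying, respectively,
$$h\cdot e_a=\id,\quad h\cdot m_a=h\cdot Th
\qquad\text{and}\qquad
\ve_a\cdot\theta=\id,\quad \delta_a\cdot\theta=G\theta\cdot\theta.$$
The \emph{modules} $(a,h)$ form the category $\A_T$ and the \emph{comodules}
$(a,\theta)$ form the category $\A^G$. The forgetful functor $\A_T\to\A$ is a
right adjoint and creates limits.
\end{thm}

\begin{lemma}\label{sub}
Let $(a,h)$ be a module, $p:r\to a$ a monomorphism in $\A$, and $h':Tr\to r$ a
morphism with $p\cdot h'=h\cdot Tp$. Then $h'$ is an action. Moreover, if $(b,l)$
is a module and $g:b\to r$ is such that $p\cdot g$ is a module morphism, then $g$
is a module morphism.
\end{lemma}

\begin{proof}
Cancel $p$ in the equations
\begin{gather*}
p\cdot h'\cdot e_r=h\cdot e_a\cdot p=p,\qquad
p\cdot g\cdot l=h\cdot T(p\cdot g)=p\cdot h'\cdot Tg,\\
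p\cdot h'\cdot m_r=h\cdot m_a\cdot T^2p=h\cdot T(h\cdot Tp)=p\cdot h'\cdot Th'.
\qedhere
\end{gather*}
\end{proof}

\section{Pairings of monads and comonads}

\begin{thm}\label{pairing}{\bf Pairings.}
Following \cite[3.2]{MW}, a \emph{pairing} $\pp=(\bT,\bG,\sigma)$ is given by a
natural transformation $\sigma:TG\to\id$ with
\begin{equation}\label{axioms}
\sigma\cdot eG=\ve,\qquad \sigma\cdot mG=\sigma\cdot T\sigma G\cdot T^2\delta .
\end{equation}
For $u:x\to Ga$ we put
$$u^\flat=\sigma_a\cdot Tu:\ Tx\to a.$$
The pairing is \emph{rational} if $u\mapsto u^\flat$ is injective on
$\A(x,Ga)$ for all $x,a\in\A$.

By (\ref{axioms}) and the naturality of $\sigma$, $e$ and $m$, we have for
$f:a\to b$ and $g:y\to x$
\begin{align}
(Gf\cdot u\cdot g)^\flat&=f\cdot u^\flat\cdot Tg,\label{R1}\\
u^\flat\cdot e_x&=\ve_a\cdot u,\label{R2}\\
u^\flat\cdot m_x&=(\delta_a\cdot u)^{\flat\flat}.\label{R3}
\end{align}
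\end{thm}

For the rest of this section, $\pp$ is a rational pairing. The first observation
is essentially contained in \cite[3.5 and 3.7]{MW}.

\begin{proposition}\label{dictionary}
A morphism $\theta:a\to Ga$ is a coaction if and only if $\theta^\flat$ is an
action, and
$$\Phi^\pp:\A^G\to\A_T,\qquad (a,\theta)\mapsto(a,\theta^\flat),\quad f\mapsto f,$$
is a full and faithful functor which is injective on objects.
\end{proposition}

\begin{proof}
The rules (\ref{R1})--(\ref{R3}) give
$$\theta^\flat\cdot e_a=\ve_a\cdot\theta,\qquad
\theta^\flat\cdot m_a=(\delta_a\cdot\theta)^{\flat\flat},\qquad
\theta^\flat\cdot T(\theta^\flat)=(\theta\cdot\theta^\flat)^\flat
=(G\theta\cdot\theta)^{\flat\flat},$$
and, for $f:a\to b$ and $\theta':b\to Gb$,
$$f\cdot\theta^\flat=(Gf\cdot\theta)^\flat,\qquad
(\theta')^\flat\cdot Tf=(\theta'\cdot f)^\flat.$$
Since $(-)^\flat$ is injective, each condition on modules or their morphisms is
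equivalent to the corresponding condition on comodules, and $\theta^\flat$
determines $\theta$.
\end{proof}

Next comes the analogue of \ref{elements}(3); compare \cite[Proposition 2.4]{MW}.

\begin{lemma}\label{pure}
Let $k:r\to b$ and $f,g:b\to c$ satisfy $f\cdot k=g\cdot k$, and let $Gk$ be an
equaliser of $Gf$ and $Gg$. If $v:x\to Gb$ is such that $v^\flat$ factors through
$k$, then $v$ factors through $Gk$.
\end{lemma}

\begin{proof}
We have $(Gf\cdot v)^\flat=f\cdot v^\flat=g\cdot v^\flat=(Gg\cdot v)^\flat$, hence
$Gf\cdot v=Gg\cdot v$.
\end{proof}

\section{The rational functor}

\begin{thm}\label{setting}{\bf Assumptions.}
In this section $\pp=(\bT,\bG,\sigma)$ is a rational pairing on $\A$ such that
\begin{itemize}[leftmargin=3.2em]
\item[(A1)] equalisers exist in $\A$ and are preserved by $G$;
\item[(A2)] for each $a\in\A$ there are an object $a^\di$ and injective maps
$$\A(Tx,a)\to\A(x,a^\di),\qquad g\mapsto g^\sharp,$$
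natural in $x$, that is, $(g\cdot Tf)^\sharp=g^\sharp\cdot f$.
\end{itemize}
If $T$ has a right adjoint $T^\di$, then (A2) holds with $a^\di=T^\di a$ and the
bijections of the adjunction. So the hypotheses of \cite[Theorem 4.8]{MW} imply
ours.
\end{thm}

\begin{thm}\label{rat-mor}{\bf Rational morphisms.}
Fix a module $(a,h)$. We call a morphism $f:x\to a$ in $\A$ \emph{rational} if
there is some $u:x\to Ga$ with
\begin{equation}\label{param}
u^\flat=h\cdot Tf .
\end{equation}
Such a $u$ is unique, and we call it the \emph{parameter} of $f$. Composing
(\ref{param}) with $e_x$ gives $f=\ve_a\cdot u$, by (\ref{R2}).

Put $t=(\sigma_a)^\sharp:Ga\to a^\di$ and $\vartheta=h^\sharp:a\to a^\di$. By
(A2), equation (\ref{param}) is equivalent to $t\cdot u=\vartheta\cdot f$. Hence
$u$ is the parameter of some morphism if and only if
$t\cdot u=\vartheta\cdot\ve_a\cdot u$. We therefore form the equaliser
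$$\xymatrix{r\ar[r]^-{k}& Ga\ar@<0.5ex>[rr]^-{t}
\ar@<-0.5ex>[rr]_-{\vartheta\cdot\ve_a}&& a^\di}
\qquad\text{and put}\qquad p=\ve_a\cdot k:r\to a .$$
Thus the parameters are the morphisms factoring through $k$, and $k$ itself is
the parameter of $p$.
\end{thm}

\begin{proposition}\label{equaliser}
The morphism $p$ is a monomorphism, and $f:x\to a$ is rational if and only if it
factors through $p$. Moreover, the following square is a pullback:
\begin{equation}\label{pb}
\vcenter{\xymatrix{r\ar[r]^-{k}\ar[d]_{p}& Ga\ar[d]^{t}\\
a\ar[r]_-{\vartheta}& a^\di .}}
\end{equation}
\end{proposition}

\begin{proof}
For $g:x\to r$, the morphism $p\cdot g$ is rational with parameter $k\cdot g$. So
$p\cdot g$ determines $k\cdot g$, and hence $g$. Conversely, if $f$ has the
parameter $u$, then $u=k\cdot g$ for some $g$, and $f=\ve_a\cdot u=p\cdot g$. This
also shows that the pairs $(f,u)$ with $\vartheta\cdot f=t\cdot u$ are exactly the
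pairs $(p\cdot g,k\cdot g)$, with $g$ unique.
\end{proof}

The next step is the heart of the proof.

\begin{proposition}\label{coaction}
\mbox{}
\begin{zlist}
\item There is a coaction $\rho:r\to Gr$ for which $p:(r,\rho^\flat)\to(a,h)$ is a
module morphism.
\item For any comodule $(b,\theta)$, every module morphism
$f:(b,\theta^\flat)\to(a,h)$ factors uniquely through $p$ in $\A_T$.
\end{zlist}
\end{proposition}

\begin{proof}
(1) By (\ref{R3}) and the associativity of $h$,
$$(\delta_a\cdot k)^{\flat\flat}=k^\flat\cdot m_r=h\cdot Tp\cdot m_r
=h\cdot T(h\cdot Tp).$$
This says that $(\delta_a\cdot k)^\flat$ is the parameter of $h\cdot Tp$, so it
factors through $k$. Since $G$ preserves the equaliser $k$, Lemma \ref{pure}
yields $\rho:r\to Gr$ with $Gk\cdot\rho=\delta_a\cdot k$. Composing with $G\ve_a$
we get $Gp\cdot\rho=k$, and therefore
$$p\cdot\rho^\flat=k^\flat=h\cdot Tp .$$
So $\rho^\flat$ is an action by \ref{sub}, and $\rho$ is a coaction by
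\ref{dictionary}.

(2) From $(Gf\cdot\theta)^\flat=f\cdot\theta^\flat=h\cdot Tf$ we see that $f$ is
rational. By \ref{equaliser} it factors uniquely through $p$, and the factor is a
module morphism by \ref{sub}.
\end{proof}

\begin{thm}\label{functor}{\bf Rational functor.}
For a module $M=(a,h)$ put
$$\R^\pp(M)=(r,\rho^\flat),\qquad \ve^\pp_M=p:\R^\pp(M)\to M .$$
For a module morphism $g:M\to N$ there is, by \ref{coaction}(2), a unique module
morphism $\R^\pp(g)$ with $\ve^\pp_N\cdot\R^\pp(g)=g\cdot\ve^\pp_M$. This defines
an endofunctor $\R^\pp$ of $\A_T$ and a natural transformation
$\ve^\pp:\R^\pp\to\id$. A module $M$ is \emph{rational} if $\R^\pp(M)\simeq M$,
and $\R^\pp(\bT)\subseteq\A_T$ is the full subcategory of rational modules.

By \ref{equaliser}, the subobject $p$ does not depend on the choices in (A2). If
$T$ has a right adjoint, (\ref{pb}) is the pullback by which the rational functor
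is defined in \cite[4.1 and 4.6]{MW}. As $p$ is a monomorphism, it determines both
the action on $r$ and the values of the functor on morphisms. Hence $\R^\pp$,
$\ve^\pp$ and $\R^\pp(\bT)$ are those of \cite{MW}.
\end{thm}

We arrive at the main theorem, \cite[Theorem 4.8]{MW}.

\begin{theorem}\label{main}
Let $\pp=(\bT,\bG,\sigma)$ be a rational pairing on a category $\A$ with
equalisers. Assume that $G$ preserves equalisers and that $T$ has a right adjoint,
or just that {\rm(A2)} holds. Then:
\begin{zlist}
\item the inclusion $\R^\pp(\bT)\to\A_T$ has a right adjoint;
\item the comonad of this adjunction is idempotent, with functor $\R^\pp$ and
counit $\ve^\pp$;
\item $\Phi^\pp$ corestricts to an isomorphism of categories
$\A^G\to\R^\pp(\bT)$.
\end{zlist}
\end{theorem}

\begin{proof}
By \ref{dictionary}, $\Phi^\pp$ is an isomorphism onto the full subcategory
$\D\subseteq\A_T$ of modules of the form $(b,\theta^\flat)$. Proposition
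\ref{coaction} says that $\R^\pp(M)$ lies in $\D$ and that $\ve^\pp_M$ is universal
among the morphisms from objects of $\D$ to $M$. So $\R^\pp$, with values taken in
$\D$, is right adjoint to the inclusion of $\D$, with counit $\ve^\pp$.

If $M\in\D$, then $\id_M$ factors through the monomorphism $\ve^\pp_M$, which is
thus invertible, and $M$ is rational. Conversely, if $M=(a,h)$ is rational, there
is an isomorphism $g:(r,\rho^\flat)\to(a,h)$. Then
$h=(Gg\cdot\rho\cdot g^{-1})^\flat$ and so $M\in\D$. Hence $\D=\R^\pp(\bT)$.

Finally, the comultiplication at $M$ is a section of the isomorphism
$\ve^\pp_{\R^\pp(M)}$, hence its inverse. So the comonad is idempotent.
\end{proof}

In particular, $(a,h)$ is rational if and only if $\vartheta$ factors through $t$,
which is \cite[Proposition 4.7]{MW}. The remaining property of the rational
functor listed in \cite[4.6]{MW} is obtained just as quickly.

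\begin{proposition}
For any regular monomorphism $j:M_0\to M$ in $\A_T$, the following square is a
pullback:
$$\xymatrix{\R^\pp(M_0)\ar[rr]^-{\R^\pp(j)}\ar[d]_{\ve^\pp_{M_0}}&&
\R^\pp(M)\ar[d]^{\ve^\pp_M}\\ M_0\ar[rr]_-{j}&& M .}$$
\end{proposition}

\begin{proof}
Write $M_0=(a_0,h_0)$. We may work in $\A$, where $j$ is again a regular
monomorphism. By \ref{equaliser} it suffices to show that $f:x\to a_0$ is rational
whenever $j\cdot f$ is. The parameter $u$ of $j\cdot f$ satisfies
$u^\flat=j\cdot h_0\cdot Tf$, so $u=Gj\cdot u_0$ for some $u_0$, by \ref{pure}.
Then $j\cdot u_0^\flat=j\cdot h_0\cdot Tf$, and $u_0$ is a parameter of $f$.
\end{proof}

For a coring as in \ref{elements}, take $T=C^*\ot_A-$ and $G=C\ot_A-$ on left
$A$-modules. The rational morphisms $A\to M$ are then the rational elements, and
$\R^\pp(M)$ is the usual rational submodule.

\section{Entwined modules in monoidal categories}

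Let $(\V,\ot,\II)$ be a monoidal category, treated as strict. We write $\ot$ as
juxtaposition; it binds more strongly than composition.

\begin{thm}\label{entw}{\bf Representable entwinings.}
An \emph{entwining} consists of an algebra $(A,m_A,e_A)$, a coalgebra
$(C,\delta,\ve)$ and a morphism $\lambda:AC\to CA$ with
\begin{align*}
\lambda\cdot e_AC&=Ce_A, & \lambda\cdot m_AC&=Cm_A\cdot\lambda A\cdot A\lambda,\\
\ve A\cdot\lambda&=A\ve, & \delta A\cdot\lambda&=C\lambda\cdot\lambda C\cdot A\delta .
\end{align*}
These identities lift the comonad $C\ot-$ to a comonad $\bG$ on the category $\AV$
of left $A$-modules, with $G(V,\nu)=(CV,\,C\nu\cdot\lambda V)$. Its comodules are
the \emph{entwined modules}; they form the category ${}^C_A\V(\lambda)$.

As in \cite[6.1]{MW}, we assume the entwining to be \emph{representable}: there
is a morphism $\beta:EC\to A$ such that $s\mapsto\beta\cdot sC$ is a bijection
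$\V(X,E)\to\V(XC,A)$ for all $X$. Define $e_E:\II\to E$, $i:A\to E$ and
$m_E:EE\to E$ by
\begin{gather*}
\beta\cdot e_EC=e_A\cdot\ve,\qquad \beta\cdot iC=A\ve,\\
\beta\cdot m_EC=m_A\cdot\beta A\cdot E\lambda\cdot E\beta C\cdot EE\delta,
\end{gather*}
and put $\mu=m_E\cdot Ei$ and $\mu'=m_E\cdot iE$.
\end{thm}

The first assertion below is \cite[Proposition 6.3]{MW}. We include a proof by
means of the twisted convolution product.

\begin{lemma}\label{algebra}
$(E,m_E,e_E)$ is an algebra, $i$ is an algebra morphism, and
\begin{equation}\label{bimod}
\beta\cdot\mu C=m_A\cdot\beta A\cdot E\lambda,\qquad
\beta\cdot\mu'C=m_A\cdot A\beta .
\end{equation}
\end{lemma}

\begin{proof}
For $f:XC\to A$ and $g:YC\to A$ put
$$\wh g=\lambda\cdot gC\cdot Y\delta:YC\to CA,\qquad
f*g=m_A\cdot fA\cdot X\wh g:XYC\to A .$$
This is natural in $X$ and $Y$, and $\beta*\beta=\beta\cdot m_EC$. So if
$s:X\to E$ and $s':Y\to E$ correspond to $f$ and $g$, then $m_E\cdot(s\ot s')$
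corresponds to $f*g$, and we may compute with $*$.

Coassociativity and the axiom for $\delta$ give
$C\lambda\cdot\wh gC\cdot Y\delta=\delta A\cdot\wh g$. With the axiom for $m_A$ we
obtain
\begin{align*}
\wh{f*g}&=Cm_A\cdot\lambda A\cdot fCA\cdot X(C\lambda\cdot\wh gC\cdot Y\delta)\\
&=Cm_A\cdot\lambda A\cdot fCA\cdot X\delta A\cdot X\wh g
=Cm_A\cdot\wh fA\cdot X\wh g .
\end{align*}
Hence, for $d:WC\to A$, both $d*(f*g)$ and $(d*f)*g$ equal
$$m_A\cdot m_AA\cdot dAA\cdot W\wh fA\cdot WX\wh g .$$
Since $\wh{A\ve}=\lambda$ and $\ve A\cdot\wh g=g$, we also have
$$f*A\ve=m_A\cdot fA\cdot X\lambda,\qquad A\ve*g=m_A\cdot Ag .$$
For $f=g=\beta$ this is (\ref{bimod}). Inserting $e_A$ in the two formulas shows
that $A\ve\cdot e_AC=e_A\cdot\ve$ is a unit for $*$. Finally,
$A\ve*A\ve=A\ve\cdot m_AC$. So $i$ preserves unit and product.
\end{proof}

\begin{thm}\label{extension}{\bf Extension of scalars.}
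Assume from now on that $\V$ has equalisers and coequalisers and that $A\ot-$ and
$E\ot-$ have right adjoints $\{A,-\}$ and $\{E,-\}$. In particular, $A\ot-$ and
$E\ot-$ preserve colimits.

For $(V,\nu)\in\AV$, call $\xi:EV\to W$ \emph{balanced} if
$\xi\cdot\mu V=\xi\cdot E\nu$, and let $q_V:EV\to TV=E\ot_AV$ be the universal
balanced morphism. Extension and restriction of scalars along $i$ give the usual
monad $\bT$ on $\AV$. Here $q_V$ is natural in $V$ and $A$-linear for the action
$\mu'V$ on $EV$, and
$$e_V=q_V\cdot e_EV,\qquad m_V\cdot q_{TV}\cdot Eq_V=q_V\cdot m_EV .$$
The morphisms $q_V$, $Aq_V$ and $q_{TV}\cdot Eq_V$ are epimorphisms. Hence
$h\mapsto h\cdot q_V$ identifies $A$-linear morphisms $TV\to W$ with balanced
$A$-linear morphisms $EV\to W$, and $\bT$-actions on $(V,\nu)$ with $E$-actions on
$V$ restricting to $\nu$. In this way $(\AV)_T\simeq\EV$.
\end{thm}

\begin{thm}\label{p-lambda}{\bf The pairing of an entwining.}
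For $(V,\nu)\in\AV$ let $\xi_V=\nu\cdot\beta V:ECV\to V$, and let
$\nu'=C\nu\cdot\lambda V$ be the action on $GV$. Then
\begin{equation}\label{xi}
\xi_V\cdot E\nu'=\nu\cdot(m_A\cdot\beta A\cdot E\lambda)V,\qquad
\nu\cdot A\xi_V=\nu\cdot(m_A\cdot A\beta)V .
\end{equation}
By (\ref{bimod}), these equations say that $\xi_V$ is balanced and $A$-linear. So
there is a natural $\sigma_V:TGV\to V$ with $\sigma_V\cdot q_{GV}=\xi_V$.

The first axiom in (\ref{axioms}) holds since $\xi_V\cdot e_ECV=\ve V$. Composed
with the epimorphism $q_{TGV}\cdot Eq_{GV}$, the second one reads
$$\xi_V\cdot m_ECV=\xi_V\cdot E\nu'\cdot E\beta CV\cdot EE\delta V,$$
which follows from (\ref{xi}) and the definition of $m_E$. Thus
$\pp(\lambda)=(\bT,\bG,\sigma)$ is a pairing on $\AV$; it is the one considered in
\cite[6.7]{MW}. When it satisfies \ref{setting}, we write $\R^{\pp(\lambda)}(E)$
for the full subcategory of $\EV$ corresponding to the rational $\bT$-modules.
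\end{thm}

We can now prove \cite[Theorem 6.9]{MW}.

\begin{theorem}\label{th-entw}
Let $(A,C,\lambda)$ be an entwining represented by $E$ in a monoidal category $\V$
with equalisers and coequalisers. Assume that
\begin{zlist}
\item $A\ot-$ and $E\ot-$ have right adjoints;
\item for every $(V,\nu)\in\AV$, the transpose $\alpha_V:CV\to\{E,V\}$ of
$\nu\cdot\beta V$ is a monomorphism;
\item one of the following holds:
\begin{rlist}
\item $C\ot-$ preserves equalisers;
\item $\V$ has pushouts, and $C\ot-$ has a right adjoint and preserves regular
monomorphisms;
\item $\V$ has pushouts, $C\ot-$ has a right adjoint, and all monomorphisms in
$\V$ are regular.
\end{rlist}
\end{zlist}
Then $\pp(\lambda)$ is rational, and ${}^C_A\V(\lambda)$ is isomorphic to
$\R^{\pp(\lambda)}(E)$, which is a coreflective subcategory of $\EV$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it is enough to check the assumptions in \ref{setting}.

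\emph{Rationality.} For $u:X\to GV$ in $\AV$, the transpose of
$u^\flat\cdot q_X=\xi_V\cdot Eu$ is $\alpha_V\cdot u$. By (2), it determines $u$.

\emph{Condition} (A2). As $E$ is a right $A$-module via $\mu$, the object
$V^\di=\{E,V\}$ is a left $A$-module, with action transposed to
$$EA\{E,V\}\xrightarrow{\ \mu\{E,V\}\ }E\{E,V\}\xrightarrow{\ \rm counit\ }V .$$
A morphism $EX\to V$ is balanced if and only if its transpose $X\to V^\di$ is
$A$-linear. So for $g:TX\to V$ we can take as $g^\sharp$ the transpose of
$g\cdot q_X$. This assignment is injective and natural in $X$.

\emph{Condition} (A1). Equalisers in $\AV$ are formed in $\V$, which settles case
(i). In the other cases, let $k:U\to V$ be an equaliser of $f,g:V\to W$ in $\AV$.
Since $\alpha_V\cdot Ck=\{E,k\}\cdot\alpha_U$ is a monomorphism, so is $Ck$. Under
(ii) or (iii), $Ck$ is then regular, and hence is the equaliser of its cokernel
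pair. Let $j_1,j_2$ be the cokernel pair of $k$ in $\V$. Since $A\ot-$ and $C\ot-$
preserve pushouts, this is a pair in $\AV$, and $Cj_1,Cj_2$ is the cokernel pair of
$Ck$. Thus $Gk$ is an equaliser of $Gj_1$ and $Gj_2$.

Now let $v:X\to GV$ satisfy $Gf\cdot v=Gg\cdot v$. Then
$f\cdot v^\flat=g\cdot v^\flat$, so $v^\flat$ factors through $k$. By Lemma
\ref{pure}, applied to $j_1$ and $j_2$, the morphism $v$ factors through the
monomorphism $Gk$. Hence $Gk$ is an equaliser of $Gf$ and $Gg$.
\end{proof}

\end{document}
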